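# Sliding fans: a short proof of the Garver–Musiker theorem on maximal green sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garver and Musiker attach an explicit mutation sequence to every rooted irreducible quiver of type $\mathbb A$, prove that it is a maximal green sequence, and determine the permutation it induces. We give a short, self-contained proof. The sequence repeats a single move on a triangulated polygon, which slides a fan of diagonals from one vertex to another. The same argument handles reducible quivers of type $\mathbb A$.

## 1. Introduction

The framed quiver $\widehat Q$ of a quiver $Q$ has an extra frozen vertex $v'$ and an arrow $v\to v'$ for each vertex $v$. The coframed quiver $\check Q$ has arrows $v'\to v$ instead. In a quiver obtained from $\widehat Q$ by mutations, a mutable vertex is *green* if it receives no arrow from a frozen vertex, and *red* if it sends none to a frozen vertex. A *maximal green sequence* [K, BDP] is a sequence of mutations of $\widehat Q$, each at a green vertex, after which all mutable vertices are red.

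We write mutation sequences as words in the vertices, read from left to right. A quiver has *type $\mathbb A$* if it is mutation equivalent to an orientation of a path.

### 1.1. The theorem

Let $Q$ be a signed irreducible quiver of type $\mathbb A$ in the sense of [GM]. Thus $Q$ is a tree of 3-cycles
$$T_k:\quad x_k\to y_k\to z_k\to x_k\qquad(1\le k\le n),$$
with each vertex on at most two of them, labelled as follows.

- The root $T_1$ is a leaf: no other cycle contains $x_1$ or $y_1$.
- For $k>1$, the cycle $T_k$ is attached at $x_k$, which equals $y_j$ or $z_j$ for some $j<k$.
- The numbering is depth first: $T_j$ is immediately followed by the whole branch attached at $y_j$, and then by the branch attached at $z_j$. Either branch may be empty.

A *chain* is a maximal sequence $T_{k_1},\dots,T_{k_r}$ with $x_{k_{i+1}}=z_{k_i}$ for all $i<r$. Its *tip* is $z_{k_r}$. Every cycle lies in exactly one chain. The *root chain* has $k_1=1$. Any other chain is attached at $x_{k_1}=y_h$, where $h=k_1-1$.

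Let $k=k_d$ belong to such a chain. The *transport* $t_k=\operatorname{tr}(y_k)$ is the tip of the chain attached at $y_{k_\ell}$, where $\ell<d$ is the largest index for which such a chain exists. If there is no such $\ell$, then $t_k=x_{k_1}$. Put
$$W_k=(z_{k_d},\dots,z_{k_1},\,t_h,\,t_k),$$
omitting $t_h$ on the root chain. Let $\tau_k$ be the permutation whose cycle notation is $W_k$.

**Theorem A** (Garver–Musiker [GM, Theorem 6.5 and §7]). *The word*
$$(x_1,\ y_1,W_1,\ y_2,W_2,\ \dots,\ y_n,W_n)$$
*is a maximal green sequence of $Q$. It ends at $\check Q$ with each mutable vertex $f$ renamed $(\tau_1\circ\dots\circ\tau_n)^{-1}(f)$.*

This word is the "associated mutation sequence" of [GM, Definitions 6.1–6.3]. In their notation:

- the positive 3-cycles are the first cycles of the chains;
- the vertices $x(0),\dots,x(d)$ are $z_{k_d},\dots,z_{k_1},x_{k_1}$;
- the path $A_1,\alpha_{k_\ell}$ runs from $x_{k_1}$ to $y_{k_\ell}$, and $A_2$ continues to the tip $t_k$;
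- $\underline\mu_k$ is $(y_k,W_k)$, and $\sigma_n$ is the map $\tau_1\circ\dots\circ\tau_n$.

### 1.2. Previous work

The only earlier proof of Theorem A that I know is the original one [GM, §7]. It follows explicit families of framed subquivers through a four-case induction with more than a dozen figures. A second configuration is omitted there as similar.

The existence of *some* maximal green sequence in type $\mathbb A$ has other proofs. It follows from the lattice structure of the oriented exchange graph [GMc]. Cormier, Dillery, Resh, Serhiyenko and Whelan [CDRSW] construct sequences of minimal length, and Guo, Duan and Luo [GDL] construct a further family. Both constructions differ from that of Theorem A. There are also general criteria for a sequence to be maximal green, due to Igusa [I], Bucher et al. [BMRYZ] and Yakimov [Y]. We use none of these results.

### 1.3. What is new

We deduce Theorem A from a simpler and more general rule.

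Call a directed path *straight* if no two consecutive arrows lie in a common 3-cycle. Let $Q$ be any quiver of type $\mathbb A$. Call a total order on its vertices *good* if each vertex has at most one arrow to an earlier vertex. Given a good order and a vertex $v$, let
$$v\to f_m\to\dots\to f_1\qquad(m\ge0)$$
be the longest straight path with all $f_i$ earlier than $v$. We will see that it is unique. The *fan* of $v$ is the list $F(v)=(f_1,\dots,f_m,v)$.

**Theorem B.** *Let $Q$ be a quiver of type $\mathbb A$ with a good order. Start with the identity permutation $\pi$ of its vertices. For each vertex $v$ in order:*

1. *write down the word $W=(v,\pi(f_1),\dots,\pi(f_m))$;*
2. *redefine $\pi$ on the entries of $F(v)$ so that $\pi(F(v))=W$, entry by entry.*

*The concatenation of these words is a maximal green sequence of $Q$. It ends at $\check Q$ with each mutable vertex $f$ renamed $\pi(f)$.*

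Theorem B, its proof (§3) and the deduction of Theorem A (§4) are the new contributions. The inductive step in §3 has a single case, and each mutation is shown to be green by exhibiting a single arrow.

The setting is standard. It is the polygon model [FST], with frozen arrows given by shear coordinates [FT], as used for green sequences in [GMS], for example. We reprove what we need in §2. Two known facts suggested the invariant in §3. Maximal green sequences rotate the triangulation [BQ, CDRSW], and suitable initial parts of the Garver–Musiker sequence are maximal green for subquivers [GM, Lemma 7.2]. Neither fact is assumed.

## 2. Flips and colours

Let $P$ be a polygon inscribed in a circle. Vertices of triangles and quadrilaterals are listed counterclockwise. We write $(i,j]$ for the counterclockwise arc from $i$ to $j$, excluding $i$ and including $j$, and similarly for other intervals.

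The quiver $Q(U)$ of a triangulation $U$ has the diagonals of $U$ as vertices. It has an arrow $pq\to pr$, with *pivot* $p$, whenever $(p,q,r)$ is a triangle of $U$ and $pq,pr$ are both diagonals. The two triangles on a diagonal $pr$ form its quadrilateral $(p,q,r,s)$. The *flip* of $pr$ replaces it by $qs$.

Fix a triangulation $\Delta$ and put $Q=Q(\Delta)$. Each diagonal $e=ij$ of $\Delta$ *splits* the circle into the two arcs $(i,j]$ and $(j,i]$. Extend $Q(U)$ to a quiver $\widetilde Q(U)$ with a frozen vertex $e'$ for each $e\in\Delta$. For a diagonal $pr\in U$ with quadrilateral $(p,q,r,s)$, draw
$$
\begin{aligned}
pr\to e'&\quad\text{if $e$ splits these four vertices as } qr\,|\,sp,\\
e'\to pr&\quad\text{if $e$ splits them as } pq\,|\,rs,
\end{aligned}
$$
and no arrow otherwise.

Let $e^+$ be obtained from $e$ by moving both ends one step counterclockwise along $P$, and put $\Delta^+=\{e^+:e\in\Delta\}$.

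**Lemma.**

(a) *Flipping a diagonal of $U$ mutates $\widetilde Q(U)$ at that diagonal.*

(b) *$\widetilde Q(\Delta)=\widehat Q$, and $\widetilde Q(\Delta^+)$ is $\check Q$ with each mutable vertex $e$ renamed $e^+$.*

(c) *A diagonal with an arrow to some frozen vertex is green.*

*Proof.* (a) Flip $pr$ in $(p,q,r,s)$. Inside the quadrilateral, the cycles
$$pq\to pr\to qr\to pq,\qquad rs\to pr\to sp\to rs$$
are replaced by
$$qr\to qs\to rs\to qr,\qquad sp\to qs\to pq\to sp,$$
with sides of $P$ deleted throughout. This is the mutation rule for $Q(U)$.

Now fix $e\in\Delta$, and let $\chi$ be the indicator function of one of its two arcs. Let $c(f)$ and $\bar c(f)$ be the signed numbers of arrows $f\to e'$ before and after the flip. Two complementary arcs cannot produce the split $pr\,|\,qs$, so our definition reads
$$c(pr)=(\chi_r-\chi_p)(\chi_q-\chi_s).$$
Applying this formula to $(q,r,s,p)$ gives $\bar c(qs)=-c(pr)$.

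The only other diagonals whose quadrilaterals change are sides of $(p,q,r,s)$. The quadrilateral of $pq$ changes from some $(p,w,q,r)$ to $(p,w,q,s)$. That of $qr$ changes from some $(q,w,r,p)$ to $(q,w,r,s)$. Hence
$$
\begin{aligned}
\bar c(pq)-c(pq)&=(\chi_q-\chi_p)(\chi_r-\chi_s)=\max(c(pr),0),\\
\bar c(qr)-c(qr)&=(\chi_r-\chi_q)(\chi_p-\chi_s)=\min(c(pr),0).
\end{aligned}
$$
Indeed, the first product is nonzero only for the split $qr\,|\,sp$, where it is $1$. The second is nonzero only for $pq\,|\,rs$, where it is $-1$. Since $pq\to pr\to qr$, this is the mutation rule. The sides $rs$ and $sp$ are symmetric to these.

(b) Let $e=ij\in\Delta$. It splits its own quadrilateral $(i,q,j,s)$ as $qj\,|\,si$, which gives $e\to e'$. The quadrilateral of any other diagonal of $\Delta$ has all its vertices in $[i,j]$ or all in $[j,i]$. At least three of them then lie in the same arc of $e$, so this diagonal is not joined to $e'$.

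For $\Delta^+$, note that $(i,j]$ and $[i^+,j^+)$ contain the same vertices of $P$. The same argument shows that the only arrow at $e'$ is $e'\to e^+$. Rotation preserves the arrows between diagonals.

(c) If $pr\to e'$, then $e$ joins $[p,q)$ to $[r,s)$. If also $g'\to pr$, then $g$ joins $[q,r)$ to $[s,p)$. The diagonals $e,g\in\Delta$ would then cross. ∎

Every orientation of a path is the quiver of a strip of triangles. By (a), every quiver of type $\mathbb A$ is therefore $Q(\Delta)$ for some $\Delta$.

This also explains the shape of the quivers in §1.1. The dual graph of $\Delta$ is a tree, so removing an arrow that lies in no 3-cycle disconnects $Q(\Delta)$. The irreducible (that is, strongly connected) components are thus single vertices and trees of 3-cycles.

## 3. Proof of Theorem B

Write $Q=Q(\Delta)$, and let $v_1,\dots,v_N$ be the good order. Initially label each diagonal of $\Delta$ by itself. At each flip, pass the label of the old diagonal to the new one. By the Lemma, mutating at a vertex means flipping the diagonal with that label.

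An arrow $pq\to pr$ can be followed only by $rp\to rq$ or by an arrow $pr\to ps$. In the first case the two arrows lie in a 3-cycle, and in the second they do not. So *a path is straight exactly when all its arrows have the same pivot*. A straight path is therefore determined by its first arrow and its length, and fans are well defined.

**The invariant.** For $0\le k\le N$, the diagonals $v_{k+1},\dots,v_N$ cut $P$ into polygons, which we call *cells*. Each $v_i$ with $i\le k$ is a diagonal of one cell. Let $\rho_k(v_i)$ be obtained by moving both its ends one step counterclockwise *along that cell*. For $i>k$ put $\rho_k(v_i)=v_i$. Then $\rho_k(\Delta)$ is a triangulation, with $\rho_0(\Delta)=\Delta$ and $\rho_N(\Delta)=\Delta^+$. We prove by induction on $k$:

> After the first $k$ words, the triangulation is $\rho_k(\Delta)$, each diagonal $\rho_k(f)$ has label $\pi(f)$, and every flip so far was green.

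This is clear for $k=0$. For $k=N$ it gives Theorem B, by part (b) of the Lemma.

**Merging two cells.** Assume the statement for $k-1$, and let $v=v_k=ab$. Passing from $k-1$ to $k$ merges the two cells adjacent to $v$. Call them $A$ and $B$, where $b$ is the counterclockwise successor of $a$ in $A$, and $a$ is the successor of $b$ in $B$.

If a diagonal of $\Delta$ inside $A$ ends at $a$, then $v$ has an arrow with pivot $a$ to an earlier vertex. The same holds for $B$ and $b$. The order is good, so by symmetry we may assume that no diagonal of $\Delta$ inside $B$ ends at $b$.

List the two sides of $A$ at $a$, and the diagonals of $\Delta$ between them, in clockwise order:
$$aw_0,\ aw_1,\ \dots,\ aw_m,\ aw_{m+1}=ab.$$
The side $aw_0$ is either a side of $P$ or later than $v$. Hence the fan of $v$ is $(f_1,\dots,f_m,v)$ with $f_i=aw_i$.

Let $p_i$ be the successor of $w_i$ in $A$, so that $p_0=a$. Let $u$ be the successor of $a$ in $B$. When the cells merge, the vertices of $A$ other than $a$ keep their successors in $A$, and the vertices of $B$ other than $b$ keep their successors in $B$. So $\rho_{k-1}$ and $\rho_k$ differ only on the fan, where
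$$
\begin{aligned}
\rho_{k-1}(v,f_1,\dots,f_m)&=(bp_0,\ bp_1,\ \dots,\ bp_m),\\
\rho_k(f_1,\dots,f_m,v)&=(up_1,\ up_2,\ \dots,\ up_{m+1}).
\end{aligned}\tag{1}
$$

**Sliding the fan.** The vertex $v$ lies in no earlier fan, so $\pi(v)=v$. The word $W=(v,\pi(f_1),\dots,\pi(f_m))$ therefore flips $bp_0,\dots,bp_m$, in that order.

The triangulation $\rho_{k-1}(\Delta)$ contains the triangles $(b,p_{i+1},p_i)$ for $0\le i\le m$, which are the rotated triangles $(a,w_{i+1},w_i)$. It also contains $(b,p_0,u)$, because no rotated diagonal inside $B$ ends at $a=p_0$. So, for $i=0,\dots,m$ in turn, $bp_i$ is flipped in the quadrilateral
$$(b,\ p_{i+1},\ p_i,\ u).$$
It becomes $up_{i+1}$, and this creates the triangle $(b,p_{i+1},u)$ needed for the next flip.

The arc $(b,a]$ contains $p_{i+1}$ and $p_i$, but neither $u$ nor $b$. Thus there is an arrow $bp_i\to v'$, and the flip is green by part (c) of the Lemma.

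The flips carry the first row of (1) to the second, entry by entry. So we reach $\rho_k(\Delta)$, and the labels on $\rho_k(F(v))$ read $W$. This is the prescribed update of $\pi$. ∎

## 4. Proof of Theorem A

Order the vertices as $x_1,y_1,z_1,y_2,z_2,\dots,y_n,z_n$. The only arrows to earlier vertices are the arrows $z_k\to x_k$, so the order is good. In Theorem B, the vertices $x_1$ and $y_k$ contribute the one-letter words $(x_1)$ and $(y_k)$ and leave $\pi$ unchanged.

Let $k=k_d$ as in §1.1. The straight path from $z_k$ begins
$$z_{k_d}\to\dots\to z_{k_1}\to x_{k_1}.$$
On the root chain it stops there. On any other chain it continues along $x_{k_1}=y_h\to z_h$. It then stops, because a cycle attached at $z_h$ comes after $T_k$ in the depth-first order. So the fan of $z_k$ is
$$F_k=(z_h,\ x_{k_1},\ z_{k_1},\dots,z_{k_d}),\tag{2}$$
with $z_h$ omitted on the root chain.

We show by induction on $k$ that the word written at $z_k$ is $W_k$. Equivalently, $\pi(F_k)=W_k$ just after that step.

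*Suppose $d=1$.* The vertex $x_k$ occurs in none of $F_1,\dots,F_{k-1}$, so $\pi(x_k)=x_k=t_k$. If $k>1$, then $h=k-1$, and comparing the last entries of $F_h$ and $W_h$ gives $\pi(z_h)=t_h$. The word written is therefore $(z_k,t_h,t_k)$, with $t_h$ omitted if $k=1$. This is $W_k$.

*Suppose $d>1$,* and put $j=k_{d-1}$. Then $F_k=(F_j,z_k)$, and $\pi(F_j)=W_j$ just after the step at $z_j$. The cycles $T_i$ with $j<i<k$ form the branch attached at $y_j$. By (2), such an $F_i$ meets $F_j$ exactly when $T_i$ lies on the chain attached at $y_j$. Their only common entry is then $z_j$, which is last in $F_j$ and first in $F_i$. The step at $z_i$ thus resets $\pi(z_j)$ to $z_i$.

So, just before the step at $z_k$, the list $\pi(F_j)$ agrees with $W_j$ except possibly in its last entry. That entry is the tip of the chain attached at $y_j$ if there is one, and $t_j$ otherwise. In either case it is $t_k$, by the definition of transport. Putting $z_k$ in front gives $W_k$, which completes the induction.

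The word in Theorem A is therefore the one produced by Theorem B, so it is a maximal green sequence.

Finally, write $W_k=(i_1,\dots,i_s)$. The step at $z_k$ changes $\pi(F_k)$ from $(i_2,\dots,i_s,i_1)$ to $(i_1,\dots,i_s)$, so it replaces $\pi$ by $\tau_k^{-1}\circ\pi$. At the end, $\pi=(\tau_1\circ\dots\circ\tau_n)^{-1}$. ∎

**Example.** Take the cycles $6\to7\to5\to6$, $\ 5\to3\to4\to5$ and $3\to1\to2\to3$, with the order $6,7,5,3,4,1,2$. The fans $F_1,F_2,F_3$ are $(6,5)$, $(6,5,4)$ and $(4,3,2)$. They give the words $(5,6)$, $(4,5,6)$ and $(2,6,3)$. The whole sequence is
$$6;\quad 7,5,6;\quad 3,4,5,6;\quad 1,2,6,3,$$
which is $\underline\mu^{\mathcal Q_2}$ in [GM, Remark 6.6].

## 5. All quivers of type $\mathbb A$

Garver and Musiker pass to reducible quivers through a separate theorem on direct sums [GM, Theorem 3.12], later generalized by Cao and Li [CL]. Theorem B gives their sequences directly.

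**Corollary** ([GM, Corollary 6.8]). *Let $Q$ have type $\mathbb A$. List its irreducible components so that every arrow between two components goes from an earlier one to a later one. For each component take the word of Theorem A, or the word $(v)$ if the component is a single vertex $v$. The concatenation of these words is a maximal green sequence of $Q$.*

*Proof.* Order the vertices component by component, using the order of §4 within each tree of 3-cycles. No arrow leads to an earlier component. Hence the order is good, and each fan stays within its own component. By §4, Theorem B produces the stated concatenation. ∎
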